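\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thmnum}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\P{\mathbb P}\def\Pn{\mathbb P^{n-1}}\def\bL{\mathbb L}
\def\cO{\mathcal O}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cS{\mathcal S}
\def\cU{\mathcal U}\def\V{\mathcal V}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bd{\mathbf d}\def\br{\mathbf r}\def\bx{\mathbf x}
\def\E{\mathbf e}\def\ev{\mathrm{ev}}\def\hb{\hbar}
\def\si{\sigma}\def\al{\alpha}\def\De{\Delta}\def\lra{\longrightarrow}

\begin{document}

\title{A Short Proof of Mirror Symmetry\\ for Stable Quotients Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
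Cooper and Zinger showed that Givental's $J$-function for the twisted stable quotients
invariants of a projective space is the mirror hypergeometric series divided by its leading term.
We give a proof that works directly on the two-pointed moduli spaces defining this function
and uses no localization, graph spaces, or virtual classes.
The twisting bundle is a direct sum of line bundles.
Its Euler class differs from the numerator of the hypergeometric coefficient by a telescoping
sum over the boundary divisors, and the mirror formula is the pushforward of this identity.
The proof is equivariant, allows negative twists, and treats the Fano and Calabi-Yau cases together.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Mirror formulas express counts of rational curves in a projective variety through
hypergeometric series.
For the Gromov-Witten invariants of the quintic threefold, such a formula was predicted
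in~\cite{CdGP} and proved in~\cite{Gi,LLY}; it involves a change of variables,
the mirror map.
The stable quotients of Marian-Oprea-Pandharipande~\cite{MOP} give a second way of counting curves.
Cooper and Zinger~\cite{CZ} found that the mirror formula for these counts needs no change of variables.
In this paper, we derive their formula from a polynomial identity in divisor classes.

Fix $n\in\Z^+$ and a possibly empty tuple $\ba=(a_1,\ldots,a_l)$ of nonzero integers,
and put $|\ba|=\sum_k|a_k|$.
For $d\in\Z^+$, let
$$Q_d=\overline Q_{0,2}(\Pn,d)$$
be the moduli space of 2-marked genus~0 stable quotients of degree~$d$.
Denote by $\pi\colon\cU\to Q_d$ its universal curve, by $\si_1,\si_2$ the marked sections,
and by $\cL=\cS^*$ the dual of the universal subsheaf $\cS\subset\C^n\otimes\cO_{\cU}$.
The marked points give evaluation morphisms $\ev_1,\ev_2\colon Q_d\to\Pn$ and
cotangent line classes $\psi_1,\psi_2$.
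The twisted invariants are defined by the vector bundle
$$\dot\V^{(d)}=\bigoplus_{a_k>0}R^0\pi_*\big(\cL^{a_k}(-\si_1)\big)\oplus
\bigoplus_{a_k<0}R^1\pi_*\big(\cL^{a_k}(-\si_1)\big)\lra Q_d\,.$$
With $x$ denoting the hyperplane class, their $J$-function is
$$Z_{n;\ba}(x,\hb,q)=1+\sum_{d=1}^{\infty}q^d\,
\ev_{1*}\bigg[\frac{e(\dot\V^{(d)})}{\hb-\psi_1}\bigg].$$
The corresponding hypergeometric series is
\begin{equation}\label{N_e}
Y_{n;\ba}(x,\hb,q)=\sum_{d=0}^{\infty}q^d\frac{N_d(x,\hb)}{\prod_{r=1}^d(x+r\hb)^n}\,,\qquad
N_d(x,\hb)=\prod_{a_k>0}\prod_{j=1}^{a_kd}(a_kx+j\hb)
\prod_{a_k<0}\!\prod_{j=0}^{-a_kd-1}\!(a_kx-j\hb),
\end{equation}
expanded in powers of $\hb^{-1}$. We also put
$$I_{n;\ba}(q)=\sum_{d=0}^{\infty}I_dq^d=
\begin{cases}
\sum\limits_{d=0}^{\infty}q^d\,\dfrac{\prod_k(a_kd)!}{(d!)^n},&
\text{if $|\ba|=n$ and $a_k>0$ for all $k$};\\
1,&\text{otherwise}.
\end{cases}$$

\begin{thmnum}[{\cite[Theorem~1]{CZ}}]\label{main_thm}
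If $|\ba|\le n$, then
$$Z_{n;\ba}(x,\hb,q)=\frac{Y_{n;\ba}(x,\hb,q)}{I_{n;\ba}(q)}
\in H^*(\Pn)[[\hb^{-1},q]].$$
\end{thmnum}

We prove the equivariant version of this statement, Theorem~\ref{equiv_thm}, in three steps.
Write $Y_d$ and $Z_d$ for the coefficients of~$q^d$.
\begin{enumerate}
\item The bundle $\dot\V^{(d)}$ has a basis of monomials and so splits into line bundles.
Away from the boundary divisors $D_1,\ldots,D_{d-1}$ of~$Q_d$, its Euler class is
$N_d(\ev_1^*x,\psi_1)$.
\item The class $N_d(\ev_1^*x,\psi_1)/(\hb-\psi_1)$ pushes forward to $Y_d-I_d$,
because a fiber of $\ev_1$ maps birationally to a weighted projective space.
\item The difference $N_d(\ev_1^*x,\psi_1)-e(\dot\V^{(d)})$ telescopes, with one term for each~$D_r$.
By the first two steps, this term contributes $Z_rI_{d-r}$.
\end{enumerate}
Thus $Y_d-I_d=Z_d+\sum_{0<r<d}Z_rI_{d-r}$, which is the claim.
The three steps are carried out in Sections~\ref{split_sec}, \ref{push_sec}, and~\ref{pf_sec}.
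The only result we quote about~$Q_d$ is that it is a proper Deligne-Mumford stack.
Section~\ref{prod_sec}, which is not needed for Theorem~\ref{main_thm},
gives the extension to products of projective spaces described in~\cite{CZ}.
We do not revisit the formulas for twisted Hurwitz numbers obtained there.

The proof in~\cite{CZ} establishes a recursion and a polynomiality property by two
localization computations and applies a uniqueness lemma.
It then reaches the Calabi-Yau case by varying~$n$ in certain integrals over spaces of weighted curves.
Ciocan-Fontanine and Kim \cite[Sections~1.3,~1.4,~5]{CK2} gave a more conceptual proof,
valid for all semi-positive GIT targets.
It rests on quasimap graph spaces and on a Birkhoff factorization obtained from virtual
$\C^*$-localization on them; the hypergeometric series enters as a localization residue.
The general wall-crossing theorems of~\cite{CJR,Zhou} localize on further auxiliary spaces.
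The argument below is specific to projective spaces and their products,
but needs none of these tools.

The closest earlier work is that of Jinzenji and his collaborators on a toric orbifold
parametrizing the same chains as~$Q_d$.
For hypersurfaces, the product formula of Proposition~\ref{split_prp} appears in this setting
in~\cite{Jin1,Saito}, where our classes $x_r$ are the generators $H_r$ of the Chow ring;
for the toric structure in the case $n=1$, see also~\cite{Blume}.
Starting from a $(d+1)$-fold residue formula for integrals on this orbifold,
Jinzenji and Matsuzaka~\cite{JM1,JM2} recover the hypergeometric coefficients, and
Jinzenji~\cite{Jin2} obtains their quotient by $I_{n;\ba}$ for Calabi-Yau hypersurfaces.
These papers treat the non-equivariant hypersurface case.
We prove the product formula directly on~$Q_d$, and Steps~2 and~3 take the place of
the toric construction, the Chow ring, and the residue calculus.
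The idea of comparing an Euler class with a product of the classes $a\,\ev^*x+j\psi$ up to boundary terms
comes from Gathmann's proof of the Gromov-Witten mirror formula~\cite{Ga};
Bertram~\cite{Be} uses a related decomposition on graph spaces.
The relations~\eqref{h_e} are stable quotients versions of the divisor relations
of Lee and Pandharipande~\cite{LP}.
Our contribution is the telescoping identity~\eqref{tel_e}
and the evaluation of its terms by the untwisted theory.

\section{Moduli spaces of stable quotients}
\label{SQ_sec}

In this section, we recall standard facts about the boundary of $Q_d$ and
about line bundles on its universal curve. All cohomology is taken with rational coefficients.

A point of $Q_d$ is a tuple $(C,y_1,y_2,L,f)$.
Here $(C,y_1,y_2)$ is a 2-marked nodal curve of genus~0, $L$ is a line bundle of degree~$d$ on~$C$,
and $f\in H^0(C,L\otimes\C^n)$ does not vanish at the nodes or the marked points.
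Stability means that $C$ is a chain of smooth rational curves $C_1,\ldots,C_m$,
with $y_1\in C_1$ and $y_2\in C_m$, and that $L$ has positive degree on each~$C_i$.
Let
$$w_0=y_1,\qquad w_i=C_i\cap C_{i+1}\quad(0<i<m),\qquad w_m=y_2.$$
The \emph{type} $r_i$ of $w_i$ is the degree of $L$ on $C_1\cup\ldots\cup C_i$, so that
$0=r_0<r_1<\ldots<r_m=d$.

By \cite[Theorem~1]{MOP}, $Q_d$ is a proper Deligne-Mumford stack.
Since $H^2(C,\cO_C)=H^1(C,L)=0$, the pair $(L,f)$ extends over every infinitesimal deformation of
$(C,y_1,y_2)$.
The morphism from $Q_d$ to the stack of prestable curves is therefore smooth, and
$Q_d$ inherits the usual local structure.
It is smooth, and the loci $D_r$ of tuples with a node of type~$r$, for $0<r<d$,
are smooth divisors meeting transversally.
Near such a node, $\cU$ is \'etale locally given by $\xi\eta=t$, where $t$ is a local equation of~$D_r$.
Thus
$$\pi^*D_r=A_r+B_r,$$
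where $A_r=\{\xi=0\}$ and $B_r=\{\eta=0\}$ are the Cartier divisors swept out by the parts of the chain
before and after the node, respectively.

Gluing at the node and cutting at the node are inverse operations. They give an isomorphism
$$D_r\cong Q_r\times_{\Pn}Q_{d-r},$$
where the fiber product is taken with respect to $\ev_2$ on $Q_r$ and $\ev_1$ on~$Q_{d-r}$.
If $\pi',\pi''$ are the two projections, then $\ev_1|_{D_r}=\ev_1\circ\pi'$ and
\begin{equation}\label{restr_e}
\psi_1|_{D_r}=\pi'^*\psi_1,\qquad \psi_2|_{D_r}=\pi''^*\psi_2,\qquad
D_s|_{D_r}=\begin{cases}\pi'^*D_s,&\text{if }s<r;\\ \pi''^*D_{s-r},&\text{if }s>r.\end{cases}
\end{equation}
The morphisms $\ev_1,\ev_2$ are $\mathrm{GL}_n$-equivariant and hence smooth.
The tuples with smooth domain are dense in each of their fibers.

\begin{lmm}\label{triv_lmm}
If a line bundle $\cM\to\cU$ has degree~0 on every component of every fiber of~$\pi$,
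then $\pi_*\cM$ is a line bundle and $\pi^*\pi_*\cM\to\cM$ is an isomorphism.
In particular, $\pi_*\cM\cong\si_1^*\cM\cong\si_2^*\cM$.
\end{lmm}

\begin{proof}
The fibers are chains of rational curves, so $\cM$ is trivial on each of them,
with $h^0=1$ and $h^1=0$. The claim follows by cohomology and base change.
\end{proof}

The lemma applies to $\omega_{\pi}(\si_1+\si_2)$, whose restriction to $\si_1$ is trivialized by the residue.
Thus
\begin{equation}\label{omega_e}
\omega_{\pi}(\si_1+\si_2)\cong\cO_{\cU}.
\end{equation}

\section{Equivariant mirror theorem}
\label{equiv_sec}

In this section, we state the equivariant version of Theorem~\ref{main_thm} and
reduce it to an identity that holds for every~$\ba$.

The torus $\T=(\C^*)^n$ acts on $\C^n$ and thus on $\Pn$, $Q_d$, $\cU$, and~$\cL$.
From now on, all bundles, morphisms, and cohomology classes are $\T$-equivariant,
and $\E$ denotes the equivariant Euler class.
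We put $x=c_1(\cO_{\Pn}(1))$ and denote the Chern roots of $\cO_{\Pn}(1)\otimes\C^n$ by
$x-\al_1,\ldots,x-\al_n$, as in~\cite{CZ}.
Let
$$\De_d(x,\hb)=\prod_{r=1}^d\prod_{k=1}^n(x-\al_k+r\hb),\qquad
\cY_d=\frac{N_d(x,\hb)}{\De_d(x,\hb)},\qquad
\cZ_d=\ev_{1*}\bigg[\frac{\E(\dot\V^{(d)})}{\hb-\psi_1}\bigg],$$
with $\cY_0=\cZ_0=1$.
We view $\cY_d$ and $\cZ_d$ as Laurent series in $\hb^{-1}$ with coefficients in $H_{\T}^*(\Pn)$.

\begin{thmnum}[{\cite[Theorem~3]{CZ}}]\label{equiv_thm}
If $|\ba|\le n$, then
$$\sum_{d=0}^{\infty}q^d\cZ_d=\frac1{I_{n;\ba}(q)}\sum_{d=0}^{\infty}q^d\cY_d
\in H_{\T}^*(\Pn)[[\hb^{-1},q]].$$
\end{thmnum}

Setting all $\al_k$ to zero gives Theorem~\ref{main_thm}.
For an arbitrary~$\ba$, let $P_d(x,\hb)$ be the part of $\cY_d$ consisting of
the nonnegative powers of~$\hb$. In particular, $P_0=1$.

\begin{thmnum}\label{gen_thm}
For all $n$, $\ba$, and $d\in\Z^+$,
\begin{equation}\label{gen_e}
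\cY_d=P_d(x,\hb)+\sum_{r=1}^d
\ev_{1*}\bigg[\frac{\E(\dot\V^{(r)})\,P_{d-r}(\ev_2^*x,-\psi_2)}{\hb-\psi_1}\bigg],
\end{equation}
where the $r$-th pushforward is taken from~$Q_r$.
\end{thmnum}

Formulas of this shape are familiar from quasimap wall-crossing~\cite{CK2,Zhou}.
To deduce Theorem~\ref{equiv_thm}, suppose $|\ba|\le n$ and $d\ge1$.
The leading term of $\De_d$ in~$\hb$ is $(d!)^n\hb^{nd}$.
The degree of $N_d$ in~$\hb$ is less than $nd$, unless $|\ba|=n$ and all $a_k$ are positive;
in that case its leading term is $\prod_k(a_kd)!\,\hb^{nd}$.
Hence $P_d=I_d$, and \eqref{gen_e} reads $\cY_d=\sum_{r=0}^d\cZ_rI_{d-r}$, as required.

\section{Splitting for stable quotients}
\label{split_sec}

In this section, we split $\dot\V^{(d)}$ into line bundles and obtain
the following formula for its Euler class.
Define degree~2 classes on $Q_d$ by
\begin{equation}\label{xh_e}
x_0=\ev_1^*x,\qquad h_r=\psi_1-\sum_{s<r}D_s,\qquad x_r=x_{r-1}+h_r\qquad(1\le r\le d).
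\end{equation}

\begin{prp}\label{split_prp}
For every $d\in\Z^+$,
\begin{gather}
\label{h_e}
x_d=\ev_2^*x,\qquad h_r=-\psi_2+\sum_{s\ge r}D_s\quad(1\le r\le d),\\
\label{euler_e}
\E(\dot\V^{(d)})=\prod_{r=1}^dN_1(x_{r-1},h_r).
\end{gather}
\end{prp}

The splitting extends the monomial basis of $H^0(\P^1,\cO(ad))$ to chains.
We write down the divisors of the monomials.
Put $t_+=\max(t,0)$. For $a\in\Z^+$ and $0\le j\le ad$, let
$$G_{a;j}=j\si_1+(ad-j)\si_2+\sum_{r=1}^{d-1}\big((j-ar)_+A_r+(ar-j)_+B_r\big),\qquad
\cM_{a;j}=\pi_*\big(\cL^a(-G_{a;j})\big).$$
Since $G_{a;j}$ is effective, $\cM_{a;j}$ is a subsheaf of $\pi_*\cL^a$.

\begin{lmm}\label{mon_lmm}
Each $\cM_{a;j}$ is a line bundle, isomorphic to $\si_i^*(\cL^a(-G_{a;j}))$ for $i=1,2$, and
$$\pi_*\cL^a=\bigoplus_{j=0}^{ad}\cM_{a;j},\qquad
\pi_*\big(\cL^a(-\si_1)\big)=\bigoplus_{j=1}^{ad}\cM_{a;j},\qquad
\pi_*\big(\cL^a(-\si_2)\big)=\bigoplus_{j=0}^{ad-1}\cM_{a;j}.$$
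At a point $(C,y_1,y_2,L,f)$, the fiber of $\cM_{a;j}$ is spanned by a section $\mu_j\in H^0(C,L^a)$
which is nonzero at $w_i$ if and only if $j=ar_i$.
\end{lmm}

\begin{proof}
Fix a fiber $C$ and a component~$C_i$.
Only the summands of $G_{a;j}$ for which $r$ is the type of a node of~$C$ meet~$C$.
Replace the $r$-th summand by $(j-ar)A_r$ if $r\le r_{i-1}$ and by $(ar-j)B_r$ if $r\ge r_i$.
This changes $G_{a;j}$ by multiples of the divisors $A_r+B_r=\pi^*D_r$,
and so does not affect its degree on~$C_i$.
No component of the new divisor contains~$C_i$, and it cuts out on $C_i$ the divisor
\begin{equation}\label{div_e}
(j-ar_{i-1})\,w_{i-1}+(ar_i-j)\,w_i.
\end{equation}
The degree of \eqref{div_e} is $a(r_i-r_{i-1})=\deg L^a|_{C_i}$.
Lemma~\ref{triv_lmm} thus applies to $\cL^a(-G_{a;j})$ and gives the first claim.

Let $\mu_j\in H^0(C,L^a)$ be the image of a generator of the fiber of~$\cM_{a;j}$.
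If $ar_{i-1}\le j\le ar_i$, the replacement above changes nothing, and so $\mu_j|_{C_i}$ has divisor~\eqref{div_e}.
For all other~$j$, the divisor $G_{a;j}$ contains $B_{r_{i-1}}$ or~$A_{r_i}$, and so $\mu_j|_{C_i}=0$.
This gives the last claim.

The nonzero restrictions $\mu_j|_{C_i}$ vanish to distinct orders at~$w_{i-1}$,
and each $\mu_j$ is nonzero on some~$C_i$.
Hence $\mu_0,\ldots,\mu_{ad}$ are linearly independent.
Since $H^1(C,L^a)=0$, the sheaf $\pi_*\cL^a$ is a vector bundle with fiber $H^0(C,L^a)$ of dimension $ad+1$.
This gives the first decomposition.
The other two follow, because $\mu_0$ is the only basis element that is nonzero at~$y_1$ and
$\mu_{ad}$ is the only one that is nonzero at~$y_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{split_prp}]
We have $\si_i^*\cL=\ev_i^*\cO(1)$ and $c_1(\si_i^*\cO(-\si_i))=\psi_i$.
The section $\si_1$ misses $\si_2$ and~$B_r$, and so $\si_1^*A_r=D_r$. Likewise, $\si_2^*B_r=D_r$.
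Lemma~\ref{mon_lmm} now gives
\begin{equation}\label{c1_e}\begin{split}
c_1(\cM_{a;j})&=a\,\ev_1^*x+j\psi_1-\sum_s(j-as)_+D_s\\
&=a\,\ev_2^*x+(ad-j)\psi_2-\sum_s(as-j)_+D_s.
\end{split}\end{equation}
By the first line, $c_1(\cM_{1;r})=x_r$. The second line then gives~\eqref{h_e}.
The first line also gives
$$c_1\big(\cM_{a;a(r-1)+j}\big)=ax_{r-1}+jh_r\qquad(1\le r\le d,~0\le j\le a).$$
For $a_k>0$, the corresponding summand of $\dot\V^{(d)}$ thus has Chern roots
$a_kx_{r-1}+jh_r$, with $1\le r\le d$ and $1\le j\le a_k$.
For $a_k<0$, Serre duality and~\eqref{omega_e} give
$$R^1\pi_*\big(\cL^{a_k}(-\si_1)\big)\cong\big(\pi_*(\cL^{-a_k}(-\si_2))\big)^*.$$
This bundle has Chern roots $a_kx_{r-1}-jh_r$, with $1\le r\le d$ and $0\le j\le -a_k-1$.
The product of all these roots is the right-hand side of~\eqref{euler_e}.
\end{proof}

\section{Untwisted pushforwards}
\label{push_sec}

In this section, we push forward polynomials in $x_0$ and~$\psi_1$.
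Define a polynomial $R_d$, symmetric in $u$ and~$v$, by
$$R_d(x;u,v)=\frac{N_d(x,u)-N_d(x,v)}{u-v}\,.$$

\begin{prp}\label{push_prp}
For every $d\in\Z^+$,
$$\ev_{1*}\bigg[\frac{N_d(x_0,\psi_1)}{\hb-\psi_1}\bigg]=\cY_d-P_d(x,\hb),\qquad
\ev_{1*}R_d(x_0;\hb,\psi_1)=P_d(x,\hb).$$
\end{prp}

This is a formal consequence of the well-known formula for the untwisted $J$-function,
which we prove directly.

\begin{lmm}\label{J_lmm}
For every $d\in\Z^+$, $\;\ev_{1*}\big[1/(\hb-\psi_1)\big]=1/\De_d(x,\hb)$.
\end{lmm}

\begin{proof}
By Lemma~\ref{mon_lmm}, the universal section $f$ of $\cL\otimes\C^n$ is a sum $f_0+\ldots+f_d$,
where $f_r$ is an invariant section of $\cM_{1;r}\otimes\C^n$.
Let $\bL$ be the cotangent line bundle at~$y_1$. The inclusion
$$\cM_{1;r}\cong\ev_1^*\cO(1)\otimes\bL^r\Big(-\sum_{s<r}(r-s)D_s\Big)\lra\ev_1^*\cO(1)\otimes\bL^r$$
takes $f_r$ to a section $g_r$ of $\ev_1^*\cO(1)\otimes\bL^r\otimes\C^n$.
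Consider a point of $Q_d$ whose first component has degree~$r$.
Since $f(w_1)\ne0$ and $\mu_r$ is the only basis element that is nonzero at~$w_1$,
we have $f_r\ne0$ at this point.
The point lies on no $D_s$ with $s<r$, and so $g_r\ne0$ there as well.
Thus $g=(g_1,\ldots,g_d)$ is a nowhere zero invariant section of a bundle with
Euler class $\De_d(x_0,\psi_1)$. Hence $\De_d(x_0,\psi_1)=0$.

Let $F$ be a fiber of $\ev_1$.
It has dimension $nd-1$, as the description below shows, so $\ev_{1*}\psi_1^j=0$ for $j<nd-1$.
It follows that
\begin{equation}\label{segre_e}
\De_d(x,\hb)\,\ev_{1*}\bigg[\frac1{\hb-\psi_1}\bigg]
=\ev_{1*}\bigg[\frac{\De_d(x_0,\hb)-\De_d(x_0,\psi_1)}{\hb-\psi_1}\bigg]
=(d!)^n\int_F\psi_1^{nd-1}.
\end{equation}
The last integral is a number and can be computed non-equivariantly.

Let $W=[(\C^{nd}-0)/\C^*]$ be the weighted projective stack with the weights $1,\ldots,d$,
each repeated $n$~times.
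The section $g$ defines a morphism $F\to W$ that pulls $\cO_W(1)$ back to~$\bL$.
A point of $F$ with smooth domain is a $\C^n$-valued polynomial
$$f_0+g_1z+\ldots+g_dz^d,\qquad g_d\ne0,$$
with a fixed vector $f_0\ne0$, taken up to rescaling of~$z$.
Our morphism therefore identifies this dense open substack of $F$ with $\{g_d\ne0\}\subset W$
and has degree~1. Hence
$$\int_F\psi_1^{nd-1}=\int_Wc_1\big(\cO_W(1)\big)^{nd-1}=\frac1{(d!)^n},$$
and the right-hand side of \eqref{segre_e} is~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{push_prp}]
The two left-hand sides add up to $N_d(x,\hb)\,\ev_{1*}[1/(\hb-\psi_1)]$, which is $\cY_d$ by Lemma~\ref{J_lmm}.
The first of them involves only negative powers of~$\hb$, and the second is a polynomial in~$\hb$.
\end{proof}

\section{Proof of Theorem~\ref{gen_thm}}
\label{pf_sec}

In this section, we compare $\E(\dot\V^{(d)})$ with $N_d(x_0,\psi_1)$.
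This proves Theorem~\ref{gen_thm} and thus Theorems~\ref{equiv_thm} and~\ref{main_thm}.

For $0\le r\le d$, put $E_r=\prod_{s=1}^rN_1(x_{s-1},h_s)$, a class on~$Q_d$.
By~\eqref{N_e}, $N_{m+1}(x,h)=N_1(x,h)N_m(x+h,h)$. Therefore
$$E_{r-1}\,N_{d-r+1}(x_{r-1},h_r)=E_r\,N_{d-r}(x_r,h_r)\qquad(1\le r\le d).$$
The common value is $N_d(x_0,\psi_1)$ for $r=1$.
It is $\E(\dot\V^{(d)})$ for $r=d$, by~\eqref{euler_e}.
Summing the consecutive differences and using $h_r-h_{r+1}=D_r$, we obtain
\begin{equation}\label{tel_e}\begin{split}
N_d(x_0,\psi_1)-\E(\dot\V^{(d)})
&=\sum_{r=1}^{d-1}E_r\big(N_{d-r}(x_r,h_r)-N_{d-r}(x_r,h_{r+1})\big)\\
&=\sum_{r=1}^{d-1}D_r\cdot E_r\,R_{d-r}(x_r;h_r,h_{r+1}).
\end{split}\end{equation}

We now restrict the cofactor of $D_r$ to $D_r\cong Q_r\times_{\Pn}Q_{d-r}$.
By \eqref{xh_e} and~\eqref{restr_e}, the classes $x_s$ and $h_s$ with $s\le r$ restrict to the pullbacks
of the classes with the same names on~$Q_r$.
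By \eqref{h_e} and~\eqref{restr_e}, $h_{r+1}$ restricts to the pullback of $h_1$ from~$Q_{d-r}$.
Proposition~\ref{split_prp} for $Q_r$ thus gives
$$E_r|_{D_r}=\pi'^*\E(\dot\V^{(r)}),\qquad
x_r|_{D_r}=\pi'^*\ev_2^*x=\pi''^*x_0,\qquad
h_r|_{D_r}=-\pi'^*\psi_2,\qquad h_{r+1}|_{D_r}=\pi''^*\psi_1.$$
The projection $\pi'$ is the base change of the smooth proper morphism $\ev_1\colon Q_{d-r}\to\Pn$
by $\ev_2\colon Q_r\to\Pn$.
The second identity of Proposition~\ref{push_prp} is an identity of polynomials in~$\hb$, so it yields
$$\pi'_*\Big(E_r\,R_{d-r}(x_r;h_r,h_{r+1})\big|_{D_r}\Big)
=\E(\dot\V^{(r)})\,P_{d-r}(\ev_2^*x,-\psi_2).$$

Finally, divide \eqref{tel_e} by $\hb-\psi_1$ and apply~$\ev_{1*}$.
On $D_r$, the class $\psi_1$ and the morphism $\ev_1$ come from~$Q_r$.
The $r$-th summand of \eqref{tel_e} thus becomes the $r$-th summand of~\eqref{gen_e}.
By the first identity of Proposition~\ref{push_prp}, the left-hand side becomes
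$\cY_d-P_d(x,\hb)-\cZ_d$, and $\cZ_d$ is the summand of \eqref{gen_e} with $r=d$.
This proves~\eqref{gen_e}.\qed

\section{Products of projective spaces}
\label{prod_sec}

In this section, we replace $\Pn$ by $\P^{n_1-1}\times\ldots\times\P^{n_p-1}$,
with the tuple of hyperplane classes $\bx=(x^{(1)},\ldots,x^{(p)})$ and the product torus action.
Degrees are now tuples $\bd\in(\Z^{\ge0})^p$, partially ordered componentwise.
For $\bd\ne0$, the moduli space $Q_{\bd}$ parametrizes $p$ pairs $(L_s,f_s)$ on a chain
with nonzero multi-degree on each component.
It is a proper Deligne-Mumford stack by~\cite{CK1}.

Each twist is now a tuple $\ba_k$ in $(\Z^{\ge0})^p$ or in $(\Z^-)^p$.
It contributes to $\dot\V^{(\bd)}$ the sheaf $R^0\pi_*$ or $R^1\pi_*$, respectively, of
$\cL^{\ba_k}(-\si_1)$, where $\cL^{\bb}=\bigotimes_s\cL_s^{b_s}$.
We define $N_{\bd}$ by replacing $a_kx$ and $a_kd$ in~\eqref{N_e} with $\ba_k\cdot\bx$ and $\ba_k\cdot\bd$,
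and we let $\De_{\bd}$ be the product of the polynomials $\De_{d_s}(x^{(s)},\hb)$ of the $p$ factors.
We then define $\cY_{\bd},\cZ_{\bd},P_{\bd},R_{\bd}$ as before.

\begin{thmnum}\label{prod_thm}
The identity \eqref{gen_e} holds with $d$ replaced by $\bd\ne0$ and the sum taken over $0<\br\le\bd$.
If $\sum_k|a_{k;s}|\le n_s$ for every~$s$, then each $P_{\bd}$ is a number and
$\sum q^{\bd}\cZ_{\bd}=\sum q^{\bd}\cY_{\bd}\big/\sum q^{\bd}P_{\bd}$.
\end{thmnum}

\begin{proof}
The second claim follows from the first by the degree count of Section~\ref{equiv_sec}.
Section~\ref{SQ_sec} carries over with types $0<\br<\bd$; divisors of incomparable types are disjoint.
Lemma~\ref{mon_lmm} and its proof apply to $\cL^{\bb}$ for $\bb\ge0$,
with $ar$ and $ad$ replaced by $\bb\cdot\br$ and $\bb\cdot\bd$.
For $j\ge0$, put
$$c_{\bb;j}=\bb\cdot\ev_1^*\bx+j\psi_1-\sum_{0<\br<\bd}(j-\bb\cdot\br)_+D_{\br}.$$
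As in Section~\ref{split_sec},
\begin{equation}\label{prodE_e}
\E(\dot\V^{(\bd)})=\prod_{\ba_k\ge0}\prod_{j=1}^{\ba_k\cdot\bd}c_{\ba_k;j}
\prod_{\ba_k<0}\prod_{j=0}^{-\ba_k\cdot\bd-1}(-c_{-\ba_k;j}).
\end{equation}
The analogue of \eqref{c1_e} gives $c_{\bb;\bb\cdot\bd}=\bb\cdot\ev_2^*\bx$ and,
on taking $\bb=(1,\ldots,1)$, the relation $\psi_1+\psi_2=\sum D_{\br}$. Hence
\begin{equation}\label{large_e}
c_{\bb;j}=\bb\cdot\ev_2^*\bx-(j-\bb\cdot\bd)\psi_2\qquad\text{if }j\ge\bb\cdot\bd.
\end{equation}

In the proof of Lemma~\ref{J_lmm}, we use the sections $g_{s;r}$ obtained from~$f_s$, for $1\le r\le d_s$.
If $L_s$ has degree $r>0$ on the first component, then $g_{s;r}\ne0$ for the same reason as before.
The weights of $W$ are now $1,\ldots,d_s$, each repeated $n_s$ times, for all~$s$.
Thus Proposition~\ref{push_prp} still holds.

It remains to redo the telescoping.
Order the types lexicographically; this refines the partial order.
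Let $E_{\br}(t)$ be the right-hand side of~\eqref{prodE_e} with $D_{\br}$ replaced by a variable~$t$
and all later divisors replaced by~0. Then
$$N_{\bd}(\ev_1^*\bx,\psi_1)-\E(\dot\V^{(\bd)})
=\sum_{0<\br<\bd}D_{\br}\cdot\frac{E_{\br}(0)-E_{\br}(t)}{t}\bigg|_{t=D_{\br}}.$$
On $D_{\br}$, put $\bx'=\pi'^*\ev_2^*\bx$, $u=-\pi'^*\psi_2$, and $v=\pi''^*\psi_1$.
The normal bundle of $D_{\br}$ is the tensor product of the two tangent lines at the node,
so $D_{\br}|_{D_{\br}}=u-v$.
An earlier divisor either is disjoint from $D_{\br}$ or restricts to the pullback of the divisor
of the same type on~$Q_{\br}$.
The modified class $c_{\bb;j}$ therefore restricts to $\pi'^*c_{\bb;j}-(j-\bb\cdot\br)_+t$.
By \eqref{prodE_e} and \eqref{large_e} for~$Q_{\br}$,
$$E_{\br}(t)|_{D_{\br}}=\pi'^*\E(\dot\V^{(\br)})\,N_{\bd-\br}(\bx',u-t).$$
The cofactor of $D_{\br}$ thus restricts to $\pi'^*\E(\dot\V^{(\br)})\,R_{\bd-\br}(\bx';u,v)$,
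and the proof ends as in Section~\ref{pf_sec}.
\end{proof}

\end{document}
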